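\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\egw}{e_{\rm gw}}
\newcommand{\lf}{\ell_{\rm free}}
\newcommand{\teff}{t_{\rm eff}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vq}{{\bf q}}
\newcommand{\vx}{{\bf x}}
\newcommand{\GHz}{\,{\rm GHz}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\title{Entropy bound on gravitational wave signals from\\
post-inflationary phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The gravitational radiation that a plasma emits after a phase transition is
limited by the entropy that it produces. For any solution of the non-linear
Boltzmann equation, we bound the energy radiated above a frequency $f_0$ by an
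explicit expression falling as $f_0^{-2}$. A similar inequality holds for slow
flows at any coupling, and is attained up to a constant factor. These results
replace the mean free path cutoff that has previously been postulated. If the
source decorrelates over a bubble distance, the bound undercuts the previous
one by up to the ratio of the Hubble radius to the mean free path, and meets
the thermal background at a frequency that scales as the sixth root of the
transition temperature.
\end{abstract}

\section{Introduction}
\label{se:intro}

Phase transitions at temperatures approaching $10^{16}$~GeV are among the
targets of gravitational wave detectors proposed for the GHz range~\cite{uhf}.
Their spectra are normally predicted from templates, calibrated by simulating
the sound waves and turbulence that the bubbles leave behind~\cite{simu,dahl}.
To know what a detector could possibly see, one needs a limit that holds for
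every flow. A rule of thumb was offered in ref.~\cite{gt}. For the highest
frequencies, Kolesova and Laine~\cite{kl} obtained an upper bound by setting
the radiated energy fraction to
\be
 \frac{\egw}{e_*} \;\to\; \frac{\ell_B}{\ell_H}\,\theta(\ell_B-\lf)\;,
 \label{ansatz}
\ee
where $\ell_B$ is the bubble distance, $\ell_H$ the Hubble radius, and
$\lf\simeq 1/(\pi T_*)$ the mean free path. The first factor describes a
source that decorrelates over $\ell_B$ and stays on for a Hubble time. They
concluded that the $N_{\rm eff}$ limit may be saturated up to 20~GHz, and that
the signal joins the thermal background above 100~GHz. However,
eq.~\eqref{ansatz} is an ansatz, and it refers only to the peak of the
spectrum.

Our aim is to derive the role of the mean free path, and thereby to lower the
bound. The argument rests on three facts. Freely moving particles do not
radiate. Collisions radiate coherently only if forward and backward reactions
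are out of balance. Such an imbalance generates entropy, of which only a finite
amount can be produced.

We first specify the evolution of the plasma (cf.\ sec.~\ref{se:plasma}), then
turn these facts into an inequality (cf.\ sec.~\ref{se:gw}), and finally
evaluate the maximal signal (cf.\ sec.~\ref{se:max}). The differences from
earlier work, and the limits of the result, are collected in
sec.~\ref{se:concl}.

\section{Plasma evolution}
\label{se:plasma}

We use conformal time $\tau$ in a flat universe, with $\mathcal H=a'/a$. Let
$\tau_*$ be the moment when the bubble walls have disappeared, and set
$a(\tau_*)=1$. Lengths, momenta and densities are comoving, so that they equal
the physical ones at $\tau_*$. Fields are expanded in a large periodic box,
$X=\sum_{\vq}X_{\vq}\,e^{i\vq\cdot\vx}$.

The long-lasting emission, which is responsible for the linear dependence on
$\ell_B$ in eq.~\eqref{ansatz}, takes place at $\tau>\tau_*$. About this stage
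we assume the following:
\begin{itemize}
\item {\bf particles} of fixed masses carry the anisotropic stress. There are
no defects, magnetic fields or other mean fields, and metric perturbations do
not act back on the plasma.

\item {\bf kinetic theory} applies. The distribution functions
$n(\tau,\vx,\vp)$ obey
\be
 n' + \frac{\vp}{E}\cdot\nabla n = C + I\;,\qquad E=\sqrt{p^2+a^2m^2}\;,
 \label{boltz}
\ee
where $C$ is the collision term and $I$ an injection that is isotropic in
$\vp$, for instance from inflaton decays.

\item {\bf detailed balance} holds for all reactions in $C$.
\end{itemize}
Nothing is assumed about the amplitude or statistics of the flow, or about
local equilibrium. Shocks, turbulence and free streaming are all included. We
write $\int_{\vp}$ for $\int\dd^3\vp/(2\pi)^3$ summed over species, so that
the stress is $T_{ij}=\int_{\vp}p_ip_j\,n/E$.

\paragraph{Reactions.}
Let $c$ label a reaction together with its inverse, including all momenta, and
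let $\dd c$ be the rotation-invariant phase space measure. The two rates are
\be
 R_+ = W\prod_{\rm in} n\prod_{\rm out}(1\pm n)\;,\qquad
 R_- = W\prod_{\rm out} n\prod_{\rm in}(1\pm n)\;,
\ee
with the same $W\ge 0$. Any number of particles may take part. For an arbitrary
function $\psi(\vp)$,
\be
 \int_{\vp}\psi\,C=\int\!\dd c\; r\,\Delta\psi\;,\qquad
 r\equiv R_+-R_-\;,\qquad
 \Delta\psi\equiv\sum_{\rm out}\psi-\sum_{\rm in}\psi\;.
 \label{weak}
\ee

\paragraph{Entropy production.}
Choosing $\psi=\ln[(1\pm n)/n]$ in eq.~\eqref{weak} gives the $H$-theorem. The
mean rate of entropy production, and its integral, are
\be
 \sigma(\tau)=\int\!\dd c\,\Bigl\langle r\ln\frac{R_+}{R_-}\Bigr\rangle\ge 0\;,
 \qquad \Delta s\equiv\int_{\tau_*}^\infty\!\dd\tau\,\sigma\;.
 \label{sigma}
\ee
Brackets denote an average over positions, over realizations, and over rigid
rotations of the momentum arguments. Entropy is non-negative, so $\Delta s$
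cannot exceed the final entropy density, as long as the injection does not
remove entropy.

We define the mean rate of a reaction such that
\be
 \bar R(\tau,c)\equiv\frac{\langle r^2\rangle}{\langle r\ln(R_+/R_-)\rangle}
 \qquad\Rightarrow\qquad
 \int\!\dd c\,\frac{\langle r^2\rangle}{\bar R}=\sigma\;.
 \label{Rbar}
\ee
Reactions with $r\equiv0$ are left out. The ratio $r/\ln(R_+/R_-)$ lies between
$R_+$ and $R_-$, and $\bar R$ is its average weighted by the local entropy
production. Thus $\bar R$ is the reaction rate at the places where dissipation
occurs. It is rotation invariant, and for weak perturbations it is the
equilibrium rate.

\paragraph{Inhomogeneity.}
With $\bar n$ the spatial mean of $n$, we measure the size of the perturbations
by
\be
 \delta n\equiv\bigl\langle (n-\bar n)^2\bigr\rangle^{1/2}\;,\qquad
 \delta e(\tau)\equiv\int_{\vp}p\;\delta n\;.
 \label{deltae}
\ee

\section{Entropy bound on the gravitational wave signal}
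\label{se:gw}

Let $\varepsilon^\lambda_{ij}(\hat\vq)$, $\lambda\in\{+,\times\}$, be real
orthonormal transverse-traceless tensors, and
$T_{\lambda\vq}\equiv\varepsilon^\lambda_{ij}T_{ij,\vq}$. The metric
perturbation satisfies
\be
 (ah_{\lambda\vq})''+\Bigl(q^2-\frac{a''}{a}\Bigr)ah_{\lambda\vq}
 =\frac{16\pi G}{a}\,T_{\lambda\vq}\;.
\ee
The term $a''/a$ vanishes during radiation domination. Otherwise we restrict
ourselves to $q\gg\mathcal H$ and drop it. The combination
$Z=(ah)'-iq\,ah$ then obeys $Z'+iqZ=16\pi G\,T/a$, and the comoving energy
density is $\sum|Z|^2/(64\pi G)$. The energy that the plasma radiates into all
modes with $q>k$ is therefore
\be
 \egw(k)=4\pi G\,\|A\|^2\;,\qquad
 A_{\lambda\vq}\equiv\int_{\tau_*}^\infty\!\frac{\dd\tau}{a}\,
 e^{iq\tau}\,T_{\lambda\vq}\;.
 \label{egw}
\ee
Here $\|X\|^2$ stands for $\sum_\lambda\sum_{q>k}|X_{\lambda\vq}|^2$, averaged
over realizations.

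\paragraph{Soft factor.}
Consider Weinberg's soft graviton factor~\cite{weinberg},
\be
 \psi_\lambda\equiv\frac{\varepsilon^\lambda_{ij}\,p_ip_j}{E-\hat\vq\cdot\vp}\;.
\ee
If $\theta,\phi$ are the angles of $\vp$ around $\vq$, then
\be
 (\psi_+,\psi_\times)=(1-z)\,\frac{p\,(1+\cos\theta)}{\sqrt2}\,
 (\cos2\phi,\sin2\phi)\;,\qquad
 z\equiv\frac{E-p}{E-p\cos\theta}\in[0,1]\;.
 \label{psi}
\ee
It is essential that $\psi_\lambda$ has no collinear divergence. From
$E'=\mathcal H(E^2-p^2)/E$ we also get
\be
 \Bigl(\frac{\psi_\lambda}{a}\Bigr)'
 =-\frac{\mathcal H}{a}\Bigl[1+\Bigl(1+\frac pE\Bigr)z\Bigr]\psi_\lambda\;.
 \label{psidot}
\ee

In Fourier space, eq.~\eqref{boltz} reads
\be
 (e^{iq\tau}n_{\vq})'=e^{iq\tau}
 \Bigl[\,iq\,\frac{E-\hat\vq\cdot\vp}{E}\,n_{\vq}+C_{\vq}+I_{\vq}\Bigr]\;.
\ee
We multiply by $\psi_\lambda/a$ and integrate over $\vp$ and $\tau$. The first
term on the right gives $iqA_{\lambda\vq}$, and the injection drops out in the
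integral over $\phi$. A partial integration on the left, together with
eq.~\eqref{weak}, yields the identity
\be
 -iqA_{\lambda\vq}=
 \underbrace{e^{iq\tau_*}\!\int_{\vp}\psi_\lambda n_{\vq}\Big|_{\tau_*}}_{\it first}
 +\underbrace{\int\!\dd\tau\,e^{iq\tau}\!\int_{\vp}
   \Bigl(\frac{\psi_\lambda}{a}\Bigr)' n_{\vq}}_{\it second}
 +\underbrace{\int\!\frac{\dd\tau}{a}\,e^{iq\tau}\!\int\!\dd c\;
   \Delta\psi_\lambda\,r_{\vq}}_{\it third}\;.
 \label{identity}
\ee
The boundary term at $\tau\to\infty$ is discussed below eq.~\eqref{second}.

\paragraph{Projection inequality.}
All three terms are estimated in the same way. Let $y$ stand for $\vp$ or $c$,
and let $X(\vx,y)$ be a real field. Let $\chi_\lambda(\hat\vq,y)$ be real
functions that transform under rotations like $\psi_\lambda$, and let
$\mu(y)>0$ be rotation invariant. Then
\be
 \Bigl\|\int\!\dd y\,\chi_\lambda X_{\vq}\Bigr\|^2\le
 M\int\!\dd y\,\frac{\langle X^2\rangle}{\mu}\;,\qquad
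 M\equiv\int\!\dd y\,\mu\,\chi_+^2\;.
 \label{proj}
\ee
To prove this, note that a rotation by $\pi/4$ around $\vq$ maps
$(\chi_+,\chi_\times)$ to $(-\chi_\times,\chi_+)$. Hence
$\int\dd y\,\mu\,\chi_\lambda\chi_{\lambda'}=M\delta_{\lambda\lambda'}$, and $M$
is independent of $\hat\vq$. The two functions $\sqrt{\mu/M}\,\chi_\lambda$ are
orthonormal, so Bessel's inequality gives
\be
 \sum_\lambda\Bigl|\int\!\dd y\,\chi_\lambda X_{\vq}\Bigr|^2
 \le M\int\!\dd y\,\frac{|X_{\vq}|^2}{\mu}\;.
\ee
Summing over all $\vq$ turns $|X_{\vq}|^2$ into the spatial mean of $X^2$. The
average over rotations can be inserted because $\dd y/\mu$ is invariant. This
establishes eq.~\eqref{proj}.

\paragraph{Free streaming.}
For the {\em first} term, take $X=n-\bar n$ and $\mu=\delta n/p$. By
eq.~\eqref{psi}, the angular average of $\psi_+^2$ is at most $p^2/3$. Thus
$M\le\delta e/3$, while the other factor in eq.~\eqref{proj} equals $\delta e$,
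so that
\be
 \Bigl\|\int_{\vp}\psi_\lambda n_{\vq}\Bigr\|\le\frac{\delta e}{\sqrt3}\;.
 \label{first}
\ee
For the {\em second} term, we combine eqs.~\eqref{psi} and \eqref{psidot} with
$(1-z)(1+2z)\le 9/8$. The same steps give
\be
 \Bigl\|\int_{\vp}\Bigl(\frac{\psi_\lambda}{a}\Bigr)'n_{\vq}\Bigr\|
 \le\frac{b\,\mathcal H}{a}\,\frac{\delta e}{\sqrt3}\;,
 \label{second}
\ee
with $b=9/8$ in general and $b=1$ for massless particles. If the time integral
of this bound is finite, then $\delta e/a\to0$ along a sequence of late times.
By eq.~\eqref{first}, the boundary term omitted from eq.~\eqref{identity} then
vanishes.

\paragraph{Collisions.}
For the {\em third} term, take $X=r$ and $\mu=\bar R$. By eq.~\eqref{Rbar}, the
last factor in eq.~\eqref{proj} is exactly the entropy production, and
\be
 \Bigl\|\int\!\dd c\;\Delta\psi_\lambda\,r_{\vq}\Bigr\|^2\le D\,\sigma\;,\qquad
 D(\tau)\equiv\int\!\dd c\;\bar R\,(\Delta\psi_+)^2\;.
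 \label{third}
\ee
We now insert eqs.~\eqref{first}--\eqref{third} into eq.~\eqref{identity}, and
use $1/q<1/k$ and the triangle inequality. This gives our main result,
\be
 \boxed{\;
 \sqrt{\egw(k)}\;\le\;\frac{\sqrt{4\pi G}}{k}\,\biggl\{
 \int_{\tau_*}^\infty\!\frac{\dd\tau}{a}\sqrt{D\sigma}
 +\frac1{\sqrt3}\biggl[\delta e(\tau_*)
 +b\int_1^\infty\!\frac{\dd a}{a^2}\,\delta e\biggr]\biggr\}\;.}
 \label{main}
\ee
We call the two parts collisional and streaming. By the Cauchy--Schwarz
inequality, the collisional part taken alone is at most
\be
 \egw^{\rm coll}(k)\equiv\frac{4\pi G}{k^2}\,\Delta s
 \int_{\tau_*}^\infty\!\frac{\dd\tau}{a^2}\,D\;.
 \label{coll}
\ee
The flow enters eq.~\eqref{coll} only through the total entropy produced and
the mean reaction rates.

\paragraph{Role of mean free path.}
For a relativistic plasma, let $T_*$ and $s_*$ be the equilibrium temperature
and entropy density that correspond to its mean energy density at $\tau_*$. We
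define
\be
 \lf\equiv\frac{s_*T_*^2}{\sup_\tau D}\;.
 \label{lfree}
\ee
With dimensionless couplings and weak perturbations, $D$ is constant in time.

To see that $\lf$ is a transport mean free path, consider massless $2\to2$
scattering, with invariant mass squared $\hat s$ and momentum transfer
$-x\hat s$. The orientation average of $(\Delta\psi_+)^2$
is~\cite{weinberg,abv}
\be
 -\hat s\,\bigl[\,x\ln x+(1-x)\ln(1-x)\,\bigr]\;,
 \label{B}
\ee
which suppresses small-angle collisions. For classical hard spheres in
equilibrium, with number density $\mathcal N$ and cross section
$\sigma_{\rm el}$, we have $\int\dd c\,\bar R=\mathcal N^2\sigma_{\rm el}/4$.
The average of $\hat s$ over collisions is $24T^2$, and that of the square
bracket is $-1/2$. With $s=4\mathcal N$, this gives
$\lf=4/(3\mathcal N\sigma_{\rm el})$.

\paragraph{Slow flows at any coupling.}
At strong coupling eq.~\eqref{boltz} is unavailable, but the same inequality
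can be found from hydrodynamics. We use the approximations customary for
acoustic sources: a conformal fluid with $v\ll1$, and constant comoving
enthalpy $w=Ts$ and shear viscosity $\eta$. The tensor source is then
$wv_iv_j$, and
\be
 T\sigma=\eta\,\bigl\langle|\nabla{\bf v}|^2
 +\tfrac13(\nabla\cdot{\bf v})^2\bigr\rangle
 \ge\eta\,\langle|\nabla{\bf v}|^2\rangle\;.
\ee
For vectors ${\bf v}$ and ${\bf u}$, the traceless part of $v_iu_j+u_iv_j$ has
squared norm $2v^2u^2+\frac23({\bf v}\cdot{\bf u})^2\le\frac83v^2u^2$. Setting
${\bf u}=\partial_l{\bf v}$ and using Parseval's identity, we get
\be
 \|q\,T_{\lambda\vq}\|^2\le\tfrac83\,w^2\,\langle v^2|\nabla{\bf v}|^2\rangle
 \le D\sigma\;,\qquad
 D\equiv\frac{8\,\bar v^2w^2T}{3\eta}\;,\qquad
 \bar v^2\equiv\frac{\langle v^2|\nabla{\bf v}|^2\rangle}
 {\langle|\nabla{\bf v}|^2\rangle}\;.
 \label{hydro}
\ee
Inserted into eq.~\eqref{egw}, this reproduces eq.~\eqref{main} without the
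streaming part, with
\be
 \frac1\lf\;\to\;\frac83\,\frac{Ts}{\eta}\,\sup_\tau\bar v^2\;.
 \label{lhydro}
\ee
No equation of motion has been linearized, so a cascade to short scales is
allowed for.

In this form the bound has the correct scaling. Take two sound waves of small
amplitude $u(\tau)$, damped by viscosity,
\be
 {\bf v}=u\sum_\pm\hat{\bf e}_\pm
 \cos\bigl[k_s(\hat{\bf e}_\pm\cdot\vx-\tau/\sqrt3)\bigr]\;,\qquad
 \hat{\bf e}_\pm=\frac{(\pm\sqrt2,0,1)}{\sqrt3}\;.
\ee
Their interference gives $T_+\supset-\frac{\sqrt2}{3}wu^2\cos[q(x_3-\tau)]$,
with $q=2k_s/\sqrt3$. For $k<q$, therefore,
$\|A\|^2\ge\frac1{18}(\int\dd\tau\,wu^2/a)^2$. On the other hand,
$T\sigma=\frac43\eta k_s^2u^2$ and $\bar v^2=\frac34u^2$, so that
$D\sigma/q^2=2w^2u^4$. As $k\to q$, the radiated energy is thus at least $1/36$
of the bound, for every $k_s$ and $\eta$ in the hydrodynamic domain.

\paragraph{Bubble walls.}
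For $\tau<\tau_*$ we use the standard estimate. Suppose that this stage lasts a
time $\ell_B/v_w\ll\ell_H$, and that the root-mean-square tensor stress stays
below $\kappa e_*$, with $e_*$ the total energy density. The triangle
inequality and $4\pi G=3H_*^2/(2e_*)$ give
\be
 \frac{\egw^{\rm walls}}{e_*}\le\frac32
 \Bigl(\frac{\kappa}{v_w}\,\frac{\ell_B}{\ell_H}\Bigr)^2\;.
 \label{walls}
\ee
The amplitudes from the two stages add, so at worst the square roots of the
energies add.

\section{Maximal signal from post-inflationary phase transitions}
\label{se:max}

We start with radiation domination and massless particles. Then
$e_*=\frac34T_*s_*$ and $\int\dd\tau/a^2=1/H_*=\ell_H$. We denote
\be
 \xi\equiv\frac{\Delta s}{s_*}\le1\;,\qquad
 \delta\equiv\sup_\tau\frac{\delta e}{e_*}\;.
\ee
Weak sound waves with root-mean-square velocity $U$ have $\xi=U^2$ and
$\delta=4\sqrt{2/3}\,U$.

\paragraph{Duration and coherence.}
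The Hubble time in eq.~\eqref{coll} can be replaced by a shorter time in two
ways. First, the time integral in eq.~\eqref{main} squares to at most
$\Delta s\,t_{\rm d}\sup D$, where
\be
 t_{\rm d}\equiv\frac1{\Delta s}
 \Bigl(\int\!\frac{\dd\tau}{a}\sqrt\sigma\Bigr)^2\le\ell_H
\ee
is the duration of the dissipation.

Second, the source may lose coherence (cf.\ ref.~\cite{cdks}). Write the
collisional contribution to $A$ as $\int\dd\tau\,J(\tau)$. We have shown that
$\|J\|\le\sqrt{D\sigma}/(ak)$. Let $\rho(\tau,\tau')$ be the real scalar product
of $J(\tau)/\|J(\tau)\|$ and $J(\tau')/\|J(\tau')\|$. Because $J$ contains the
phase $e^{iq\tau}$, this is the correlation of the source along light rays.
With $t_{\rm c}\equiv\sup_\tau\int\dd\tau'\,|\rho|$ and $a\ge1$,
\be
 \Bigl\|\int\!\dd\tau\,J\Bigr\|^2
 \le\int\!\dd\tau\,\dd\tau'\,|\rho|\,
 \frac{\|J(\tau)\|^2+\|J(\tau')\|^2}{2}
 \le\frac{t_{\rm c}\,\Delta s\,\sup D}{k^2}\;.
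\ee

Setting $\teff\equiv\min\{t_{\rm d},t_{\rm c}\}\le\ell_H$ and
$\ell\equiv2\pi/k$, eqs.~\eqref{main}, \eqref{lfree} and \eqref{walls} give for
the complete signal
\be
 \boxed{\;
 \sqrt{\frac{\egw(k)}{e_*}}\;\le\;
 \frac{\ell}{\ell_H}\biggl[\,
 \sqrt{\frac{2\xi}{3\pi^2}\,\frac{\teff}{\lf}}+\frac{\delta}{\sqrt2\,\pi}\,\biggr]
 +\frac{\ell_B}{\ell_H}\,\sqrt{\frac32}\,\frac{\kappa}{v_w}\;.}
 \label{rad}
\ee
This is the replacement for eq.~\eqref{ansatz}. It holds at every $k$, and so
also limits the tail of a spectrum that peaks much lower.

For numerical values we follow ref.~\cite{kl}, with $106.75$ degrees of freedom
and $H_*\le10^{-5}m_{\rm pl}$, i.e.\ $T_*\le9.3\times10^{15}$~GeV. Its redshift
relations become
\be
 h^2\Omega_{\rm gw,0}=1.61\times10^{-5}\,\frac{\egw}{e_*}\;,\qquad
 f_0=18.9\GHz\;\frac{k}{T_*}\;,
\ee
and its strain is defined through
$\Omega_{\rm gw,0}=4\pi^2f_0^2{\rm h}_{\rm t}^2/(3H_0^2)$. The collisional part
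of eq.~\eqref{rad} then reads
\begin{align}
 h^2\Omega^{\rm coll}_{\rm gw,0}(>\!f_0)&\le2.2\times10^{-4}\,Y
 \Bigl(\frac{\rm GHz}{f_0}\Bigr)^2\;,\qquad
 Y\equiv\frac{\xi}{T_*\lf}\,\frac{\teff}{\ell_H}\,\frac{T_*}{10^{16}\GeV}\;,
 \label{today}\\
 {\rm h}^{\rm coll}_{\rm t}&\le1.3\times10^{-29}\sqrt Y\,
 \Bigl(\frac{\rm GHz}{f_0}\Bigr)^2\;.
\end{align}

\paragraph{Peak amplitude.}
At $\ell=\ell_B>\lf$, the ratio of the collisional part to eq.~\eqref{ansatz} is
\be
 \frac{2\xi}{3\pi^2}\,\frac{\ell_B}{\lf}\,\frac{\teff}{\ell_H}\;.
\ee
With no assumption about $\teff$, this is below unity for
$\ell_B<14.8\,\lf/\xi$.

Now adopt the premise behind eq.~\eqref{ansatz}, that the source decorrelates
over a bubble distance, in the form
\be
 \teff\le\ell_B\;. \label{hyp}
\ee
For $\xi,\delta,\kappa/v_w\le1$, the complete signal then satisfies
\be
 \frac{\egw}{e_*}\le\Bigl(\frac{\ell_B}{\ell_H}\Bigr)^2
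 \biggl[\,1.45+0.26\sqrt{\frac{\ell_B}{\lf}}\,\biggr]^2\;.
 \label{peak}
\ee
For $\ell_B\gg\lf$ this falls as $f_0^{-3}$, whereas eq.~\eqref{ansatz} falls as
$f_0^{-1}$. It is the stronger limit for
$\ell_B\lesssim\sqrt{15\,\lf\ell_H}$. The suppression therefore sets in at the
viscous damping scale, far above the mean free path. At $\ell_B=\lf$ the gain
is a factor of about $\ell_H/(3\lf)$.

For example, with $\lf=1/(\pi T_*)$ and a peak at 10~GHz,
\be
 h^2\Omega_{\rm gw,0}\le4.1\times10^{-14}
 \Bigl(\frac{T_*}{10^{12}\GeV}\Bigr)^2\;,
\ee
where eq.~\eqref{ansatz} allows $2.7\times10^{-10}\,(T_*/10^{12}\GeV)$.

\paragraph{Saturation of $N_{\rm eff}$.}
The limit $\Delta N_{\rm eff}\le0.2$ used in ref.~\cite{kl} corresponds to
$\egw/e_*\le0.070$. Eq.~\eqref{ansatz} reaches this value at 22~GHz. At the
highest temperature, and without assuming eq.~\eqref{hyp}, eq.~\eqref{rad} with
$\ell=\ell_B$ can reach it only if
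\be
 f_0\le\biggl[\,13.4\sqrt{\frac{\xi}{T_*\lf}}+1.3\,\delta
 +7.2\,\frac{\kappa}{v_w}\,\biggr]\GHz\;.
 \label{fsat}
\ee
The first two terms limit the plasma stage for any $\ell_B$. They give 5.6~GHz
at weak coupling, with $\lf\ge10/T_*$ and $\xi,\delta\le1$.\footnote{For this
$\lf$, the step function in eq.~\eqref{ansatz} would act at 12~GHz.} At strong
coupling, eq.~\eqref{lhydro} gives 7.0~GHz for $\bar v\le0.3$, $\xi\le0.09$ and
the benchmark $\eta/s\ge1/(4\pi)$~\cite{kss}.

For the extreme choice $\lf=1/(\pi T_*)$ and $\xi=\delta=1$, the plasma stage
gives 25~GHz. This drops to 10.5~GHz if eq.~\eqref{hyp} holds, or to 16~GHz once
walls with $\kappa/v_w=1$ are added. The gain is modest here because
$\ell_H/\lf$ is only 240.

\paragraph{Thermal background.}
The coefficient $D$ also determines the emission in equilibrium. There, forward
and backward reactions are independent Poisson events, so $r$ is white noise of
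variance $2\bar R$. For $1/\lf\ll k\ll T_*$ the collisions radiate
independently. The {\em third} term of eq.~\eqref{identity} then gives the soft
emission of ref.~\cite{weinberg},
\be
 \frac{\dd e_{\rm th}}{\dd\ln k}=\frac{8Gk}{\pi}\int\!\frac{\dd\tau}{a^2}\,D\;.
\ee
When $\bar R$ is close to its equilibrium value, the same integral appears in
eq.~\eqref{coll}, and
\be
 \frac{\egw^{\rm coll}(k)}{\dd e_{\rm th}/\dd\ln k}
 =\frac{\pi^2}{2}\,\frac{\Delta s}{k^3}
 =\xi\,\Bigl(\frac{116\GHz}{f_0}\Bigr)^3\;.
 \label{kirch}
\ee
So the collisional signal can exceed the thermal background by at most the
entropy produced in a cube of side $1.7/k$. Couplings and expansion history
have cancelled. The scale in eq.~\eqref{kirch} is set by the present entropy
density alone, and is close to the 100~GHz of ref.~\cite{kl}.

If eq.~\eqref{hyp} holds, the signal meets the background much earlier. For
$k\lf\ll1$, the thermal rate is $16Gk^3\eta T/\pi$ per unit time and
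$\ln k$~\cite{gl}, which integrates to
$\dd e_{\rm th}/\dd\ln k=16Gk^3\eta T_*/(\pi H_*)$. The collisional part of
eq.~\eqref{rad}, at $\teff=\ell=\ell_B$, falls below this for $k>k_\times$, where
\be
 k_\times^6=\frac{\pi^3}{2}\,\frac{\xi H_*s_*^2T_*}{\eta\,\lf}\;.
\ee
For $\lf=1/(\pi T_*)$ and $\eta/s\ge1/(4\pi)$, this corresponds to at most
5.1~GHz at $T_*=10^{10}$~GeV. The other terms in eq.~\eqref{peak} raise the
value by 20\% at this temperature, and by less below it. The complete peak
signal thus meets the thermal background of the same plasma by
\be
 f_{0,\times}\simeq6\GHz\,\Bigl(\frac{T_*}{10^{10}\GeV}\Bigr)^{1/6}\;,\qquad
 T_*\le10^{10}\GeV\;.
 \label{merge}
\ee

\paragraph{Matter domination.}
Eq.~\eqref{main} also covers transitions during reheating, whose signal was
estimated in refs.~\cite{kl,barman}. Let a decaying inflaton dominate until
$a=a_-$ and feed a relativistic plasma, as in domain~(3) of ref.~\cite{kl}. The
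physical energy density of the plasma scales as $H\propto a^{-3/2}$, and the
physical coefficient $D/a^6$ as its power $3/2$.

The integrand of eq.~\eqref{coll} per $\ln a$ then grows as $a^{9/4}$ before
$a_-$, and falls as $a^{-1}$ afterwards. The integral is therefore at most
$1+\frac49$ times the contribution from $a>a_-$. Similarly, the square bracket
in eq.~\eqref{main} is at most $x+\frac23(1-x)+1\le2$ times the bound on
$\delta e/a$ at $a_-$, where $x=a_-^{-3/2}$ and $\delta$ is measured relative to
the plasma energy density.

Hence the plasma terms of eq.~\eqref{rad} remain valid with $\teff=\ell_H$, if
all starred quantities are evaluated at $a_-$ and $\xi\to13\xi/9$. However early
the transition takes place, the ceiling is set by the reheating temperature.

\section{Conclusions}
\label{se:concl}

We have shown that the second law limits the gravitational radiation from the
plasma left behind by a phase transition. The inequality in eq.~\eqref{main}
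holds for arbitrary flows within kinetic theory. Its hydrodynamic counterpart
holds for slow flows at any coupling, and is sharp up to a constant.

Compared with ref.~\cite{kl}, the step function in eq.~\eqref{ansatz} is
replaced by a derived bound on the whole spectrum (cf.\ eq.~\eqref{rad}). For
the weak and strong coupling benchmarks considered, the plasma stage cannot
saturate $N_{\rm eff}$ above 6--7~GHz, even if it radiates coherently (cf.\
eq.~\eqref{fsat}). Under the decorrelation premise of ref.~\cite{kl}, the peak
amplitude is lowered by up to a factor of order $\ell_H/\lf$ (cf.\
eq.~\eqref{peak}). The thermal background is then reached at a frequency
proportional to $T_*^{1/6}$ (cf.\ eq.~\eqref{merge}).

Several ingredients have appeared before. The viscous lifetime of sound waves
was estimated in ref.~\cite{simu}. Its effect on the spectrum, including an
additional factor $k^{-2}$, was computed in the sound shell model in
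refs.~\cite{guo1,guo2}. A $k^{-2}$ tail from free-streaming particles was found
numerically in ref.~\cite{fip}. Upper bounds on the emission from an equilibrium
plasma were given in refs.~\cite{drewes,mukho}, and the soft factor was applied
to absorption in ref.~\cite{fw}. The method of bounding a current by entropy
production, with the logarithmic mean of two rates as the weight, comes from
stochastic thermodynamics~\cite{sst,ykdi,vs}. To our knowledge, it has not
previously been combined with the soft factor to bound gravitational radiation
out of equilibrium.

The result has limits. Eq.~\eqref{hyp} is an assumption, and for large bubbles
eq.~\eqref{ansatz} remains the lower of the two expressions. The parameters
$\lf$, $\delta$ and $\kappa$ are inputs, and thin relativistic shells can make
$\lf$ short and $\delta$, $\kappa$ large. The wall stage is bounded only in
total, and long-lived defects or magnetic fields are excluded. The derivation
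concerns classical emission, with $k$ below typical particle momenta, so hard
gravitons from individual processes~\cite{gl,ai} must be added separately.
Finally, we do not claim that the kinetic bound is attained. Templates for
typical flows lie well below it, and can be tested against it using only the
entropy production and reaction rates of the flow.

\end{document}
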